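\documentclass[11pt,a4paper]{article}
\usepackage[margin=27mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[hidelinks]{hyperref}
\newcommand{\E}{\mathbb E}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\artanh}{\operatorname{artanh}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{conjecture}{Conjecture}
\allowdisplaybreaks

\begin{document}
\title{Noise Stability on the Hypercube: Two Output Bits}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For a uniform point $X$ of the discrete hypercube and its noisy copy $Y$, we study the information $I(F(X);Y)$ retained by a quantizer $F$ with four values. We prove that a pair of coordinates is optimal, whatever the dimension and the noise level, and we determine all optimal quantizers. This settles the two-bit Courtade--Kumar problem, the case $k=2$ of a conjecture of Mahdavifar and Beirami. The result follows from a bound on the one-sided entropy $\E[T_\rho f\log T_\rho f]$ that holds for Boolean functions of every mean and is sharp at the means $1/4$ and $1/2$. We also show that the conjecture, which was posed for $2\le k\le7$ bits, is false for $k=7$.
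\end{abstract}

\section{Introduction}\label{sec:intro}
Take a uniform random point $X\in\{-1,1\}^n$ and a correlation $0\le\rho\le1$. Let $Y$ be the output of a memoryless binary symmetric channel with input $X$ and crossover probability $(1-\rho)/2$. The noise operator is $T_\rho f(x)=\E[f(Y)\mid X=x]$. Logarithms are natural, and
\[
 \varphi(t)=-t\log t,\qquad
 \psi(r)=\frac{(1+r)\log(1+r)+(1-r)\log(1-r)}2 .
\]
For $q\ge0$ put $\Ent(q)=\E[q\log q]+\varphi(\E q)$.

A \emph{$k$-bit quantizer} is a map $F$ on $\{-1,1\}^n$ with at most $2^k$ values. If $f_1,\dots,f_{2^k}$ are the indicators of its cells, then
\begin{equation}\label{eq:cells}
 I(F(X);Y)=\sum_j\Ent(T_\rho f_j).
\end{equation}
The projection onto $k$ coordinates retains the information $k\psi(\rho)$. Its optimality for $k=1$ is the Courtade--Kumar inequality \cite{CK}, which is now a theorem. Mahdavifar and Beirami showed that projections can be beaten for every $k\ge8$, and they proposed the following for the remaining values.

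\begin{conjecture}[Multibit Courtade--Kumar conjecture \cite{MB}]\label{conj}
For $2\le k\le7$, every $k$-bit quantizer satisfies $I(F(X);Y)\le k\psi(\rho)$ at every correlation.
\end{conjecture}

\subsection{Main results and proof strategy}
We prove the conjecture for $k=2$, with no assumption on the sizes of the cells.

\begin{theorem}[Two bits]\label{thm:main}
For every $n$, every $F:\{-1,1\}^n\to\{1,2,3,4\}$, and every $0\le\rho\le1$,
\[
 I(F(X);Y)\le2\psi(\rho).
\]
For $0<\rho<1$, equality holds exactly when all four cells are subcubes of codimension two.
\end{theorem}

Proposition~\ref{prop:seven} disproves the case $k=7$. We do not decide the cases $3\le k\le6$.

Theorem~\ref{thm:main} comes from a bound on each term of \eqref{eq:cells}. Set
\begin{equation}\label{eq:profile}
\begin{gathered}
 \Delta(\rho)=\rho^2\log2-\psi(\rho),\qquad
 B(\mu)=\tfrac23\mu(1-\mu)(5-4\mu),\\
 U_\rho(\mu)=\rho^2\varphi(\mu)-\Delta(\rho)B(\mu).
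\end{gathered}
\end{equation}
Since $B(1/4)=B(1/2)=1/2$, we have $U_\rho(1/4)=U_\rho(1/2)=\psi(\rho)/2$. This is the value of $\Ent(T_\rho f)$ for a subcube of codimension one or two.

\begin{theorem}[One-sided entropy at every mean]\label{thm:cell}
If $f:\{-1,1\}^n\to\{0,1\}$ has mean $\mu$ and $0\le\rho\le1$, then
\begin{equation}\label{eq:cell}
 \Ent(T_\rho f)\le U_\rho(\mu).
\end{equation}
For $\mu=1/4$ and $0<\rho<1$, equality holds only for subcubes.
\end{theorem}

The proof has two components. First, if $f$ is a counterexample of least dimension, then its restrictions in every coordinate obey \eqref{eq:cell}. A family of tangent majorants turns this into a bound on the $\rho$-derivative of $\Ent(T_\rho f)$ in terms of the first-level Fourier coefficients.

Second, we show that this bound is at most $\partial_\rho U_\rho(\mu)$, so that a violation cannot develop as $\rho$ increases from zero. Near a subcube we treat the large coefficients individually. Elsewhere we use first-level estimates derived from minorants with double contacts.

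\paragraph{Numerical comparisons.}
Terminating decimals denote exact rationals unless they are described as rounded. Every inequality on an interval is reduced, by convexity or monotonicity, to finitely many values of elementary functions. These values are recorded in the text. They have not been checked by machine.

\subsection{Motivations and related works}
The one-bit problem was solved in 2026 by several groups \cite{Chen,KT,MB,KS,OpenAI}. The question for several bits goes back to Chandar and Tchamkerten \cite{CT}, who found that quantizers built from codes can beat projections. Huleihel and Ordentlich \cite{HO} proved that projections are optimal for $k=n-1$. For fixed $k$, the strong data-processing inequality \cite{AG} gives $I(F(X);Y)\le k\rho^2\log2$, which exceeds the projection value by $k\Delta(\rho)$. To our knowledge, no case of Conjecture~\ref{conj} had been decided.

The one-bit theorem cannot simply be applied twice, because $X$ is no longer uniform on a cube once the first output bit is known. Identity \eqref{eq:cells} points instead to the one-sided functional. Yu \cite{Yu} proved its sharp bound at mean $1/2$ by transferring asymmetric Hellinger estimates through a minorant with two double contacts. His low-correlation argument separates a neighborhood of the dictators from the functions with a first-level gap, and obtains that gap from a majorant of the absolute value with double contacts. We take from \cite{Yu} the one-sided formulation, this separation, and the contact method. We do not use the Hellinger estimates, and Theorem~\ref{thm:cell} contains the Shannon inequality of \cite{Yu} as the case $\mu=1/2$.

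Several other ingredients have precedents. Differentiation in the correlation was used for one bit in \cite{CGN,Chen,MB,OpenAI}. Kramer and Saglam \cite{KS} introduced a mean-dependent one-bit bound that interpolates between Shannon and Tsallis entropies; our profile \eqref{eq:profile} also mixes an entropy with a polynomial. Polynomial profiles fitted to large subcubes appear in the isoperimetric work of Kahn and Park \cite{KP} and, in the cubic case, of Beltran, Ivanisvili, and Madrid \cite{BIM}. Fang and Huang \cite{FH} used a trigonometric majorant for the first-level weight at mean $1/8$, and we use both that device and their inequality. Our first-level bound at small means follows the Bobkov-type induction of \cite{YuW}.

\paragraph{Organization.}
Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:scalar} reduces the derivative to a scalar problem. Sections~\ref{sec:local} and~\ref{sec:far} bound it near subcubes and away from them. Section~\ref{sec:end} proves the theorems and gives the seven-bit counterexample. Three lemmas are proved in the appendices.

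\section{Notation and preliminary facts}\label{sec:prelim}
For a nonconstant Boolean indicator $f$ of mean $\mu$, write
\[
 m_i=\frac{\E[fX_i]}{\mu},\qquad V=\sum_im_i^2,\qquad \ell_i=2\mu m_i .
\]
Thus $|m_i|\le1$, and $\mu^2V$ is the first-level Fourier weight of $f$. With $\kappa=2\log2-1$, define
\begin{equation}\label{eq:ud}
 u(\mu)=2\varphi(\mu)-\kappa B(\mu),\qquad
 d(\mu)=-\tfrac12\mu B''(\mu)=6\mu-8\mu^2\le\tfrac98 .
\end{equation}
Since $\mu u''=-2+2\kappa d<0$, the function $u$ is concave. Also $u(1/4)=u(1/2)=1/2$. For $\mu_\pm=\mu(1\pm m)$,
\begin{equation}\label{eq:second}
 \frac{\varphi(\mu_+)+\varphi(\mu_-)}2=\varphi(\mu)-\mu\psi(m),\qquad
 \frac{B(\mu_+)+B(\mu_-)}2=B(\mu)-\mu\,d(\mu)m^2 .
\end{equation}
With $c_k=1/(k(2k-1))$ we have $2\psi(r)=\sum_{k\ge1}c_kr^{2k}$. We also use the increasing functions
\[
 N(t)=\frac{-\log(1-t^2)}{t^2},\qquad
 \Theta(v)=\sum_{k\ge2}c_kv^{k-1},\qquad
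 \Psi(m)=\int_0^mN(t)\,dt .
\]
They satisfy $N(0)=1$ and $m\Psi(m)=2\psi(m)=m^2(1+\Theta(m^2))$.

\paragraph{Sections and sorting.}
Let $0<\rho<1$. Let $f_\pm$ be the sections of $f$ in coordinate $i$, and put $q_\pm=T_\rho f_\pm$ and $\bar q=(q_++q_-)/2$. Denote by $R_i$ the ratio $(q_+-q_-)/(q_++q_-)$, regarded as a random variable under the probability density $\bar q/\mu$. Its mean is $m_i$. If coordinate $i$ has correlation $\rho_i\in[0,1]$ and the others have correlation $\rho$, the smoothed function is $q=\bar q\,(1+\rho_iR_ix_i)$. Hence
\begin{equation}\label{eq:split}
 \E[q\log q]=\E[\bar q\log\bar q]+\mu\,\E\psi(\rho_iR_i).
\end{equation}

Replacing $f_+,f_-$ by their maximum and minimum preserves $\bar q$ and does not decrease $|R_i|$. By \eqref{eq:split}, it does not decrease $\Ent(T_\rho f)$. Since the noise kernel is positive, the increase is strict unless $f_+\ge f_-$ or $f_+\le f_-$. Sorting each coordinate in turn produces an increasing function, as in \cite{CK}. For increasing $f$ we have $0\le R_i\le1$.

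\paragraph{Rademacher sums.}
If $Z=\sum_ib_iX_i$ has variance one, then $\E Z_+^2=1/2$ and $\E Z_+^4\le3/2$. We also use
\begin{equation}\label{eq:cos}
 \E\cos\Big(\sum_i\theta_iX_i\Big)=\prod_i\cos\theta_i,\qquad
 |\cos\theta|\le e^{-\dist(\theta,\pi\Z)^2/2}.
\end{equation}

\begin{proposition}[{Fang and Huang \cite[Lemma 2.4]{FH}}]\label{prop:FH}
If $|b_i|\le1$ and $\sum_ib_i^2=3$, then $\E(|\sum_ib_iX_i|-2)_+\le1/4$.
\end{proposition}

\section{Transfer from restrictions to the derivative}\label{sec:scalar}
Throughout Sections~\ref{sec:scalar}--\ref{sec:far}, $0<\rho<1$. For $0\le r\le1$ put
\[
 y(r)=\frac{\artanh(\rho r)}\rho,\qquad
 z(r)=\frac{2(\psi(r)-\psi(\rho r))}{(1-\rho^2)r},\qquad
 t(r)=r\sqrt{\frac{1-\rho^2}{1-\rho^2r^2}},
\]
with $z(0)=0$, and let $w(t)=(1-\rho^2(1-t^2))^{-1/2}-1$. Direct differentiation gives $dy=(1+w(t))\,dt$ and $dz=N(t)\,dy$. Therefore
\begin{equation}\label{eq:yz}
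 y(r)=\int_0^{t(r)}(1+w),\qquad z(r)=\int_0^{t(r)}N(1+w).
\end{equation}
Define the positive numbers $\lambda=\int_0^1w$ and $\xi=\int_0^1(N-1)w$. Taking $r=1$ in \eqref{eq:yz} gives $\artanh\rho=\rho(1+\lambda)$ and $2\Delta=(1-\rho^2)(\lambda+\xi)$. In particular,
\begin{equation}\label{eq:Uprime}
 \partial_\rho U_\rho(\mu)=\rho\,\big(u(\mu)+\lambda B(\mu)\big).
\end{equation}

\subsection{The constraint on each coordinate}
Call a random variable $R\in[0,1]$ an \emph{$(m,d)$-variable} if
\begin{equation}\label{eq:budget}
 \E R=m,\qquad \E[Rz(R)]\le m\Psi(m)+d(\lambda+\xi)m^2 .
\end{equation}
Write $\Lambda(R)=\E[Ry(R)]$.

\begin{lemma}[Restriction constraint]\label{lem:restrict}
Let $f$ be increasing and nonconstant. Then
\[
 \partial_\rho\Ent(T_\rho f)=\rho\mu\sum_i\Lambda(R_i).
\]
If $\Ent(T_\rho f)\ge U_\rho(\mu)$ and all sections of $f$ satisfy \eqref{eq:cell}, then every $R_i$ is an $(m_i,d(\mu))$-variable.
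\end{lemma}
\begin{proof}
For the first claim, differentiate \eqref{eq:split} at $\rho_i=\rho$ and sum over $i$. For the second, subtract \eqref{eq:split} at $\rho_i=\rho$ from the same identity at $\rho_i=1$. The sections have means $\mu_\pm=\mu(1\pm m_i)$. With $K=U_\rho-\varphi$, the hypotheses and \eqref{eq:second} give
\begin{align*}
 \mu\,\E[\psi(R_i)-\psi(\rho R_i)]
 &\le\frac{K(\mu_+)+K(\mu_-)}2-K(\mu)\\
 &=\mu\big[(1-\rho^2)\psi(m_i)+\Delta\,d(\mu)m_i^2\big].
\end{align*}
Now divide by $\mu(1-\rho^2)/2$.
\end{proof}

The next two sections prove the following statement.

\begin{proposition}[Derivative bound]\label{prop:derivative}
Let $f$ be increasing and nonconstant, and suppose that every $R_i$ is an $(m_i,d(\mu))$-variable. Then
\begin{equation}\label{eq:goal}
 \mu\sum_i\Lambda(R_i)\le u(\mu)+\lambda B(\mu).
\end{equation}
The inequality is strict if $\mu=1/4$ and $f$ is not the indicator of a subcube.
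\end{proposition}

\subsection{A family of tangent majorants}
Fix $0\le s<1$ and put
\[
 J(s)=sN(s)-\Psi(s),\qquad
 M(s)=\int_0^1\big(\min\{N(t),N(s)\}-1\big)w(t)\,dt .
\]
By \eqref{eq:yz}, for every $r$,
\[
 N(s)y(r)-z(r)\le\int_0^1\big(N(s)-N(t)\big)_+(1+w(t))\,dt
 =J(s)+(N(s)-1)\lambda-M(s),
\]
with a double contact where $t(r)=s$. Multiply by $r$ and average. For an $(m,d)$-variable with $m>0$, this gives
\begin{equation}\label{eq:tangent}
 \frac{\Lambda(R)}m\le
 \frac{\Psi(m)+J(s)+(N(s)-1)\lambda-M(s)+dm(\lambda+\xi)}{N(s)} .
\end{equation}
If $m=0$, then $\Lambda(R)=0$.

\begin{lemma}[Small and large coefficients]\label{lem:ends}
Every $(m,d)$-variable satisfies
\begin{align}
 \Lambda(R)&\le m^2\big(1+\Theta(m^2)+d\xi+d\lambda\big),\label{eq:small}\\
 \Lambda(R)&\le m+\lambda m,\label{eq:trivial}\\
 \Lambda(R)&\le m^2+\tfrac16(1-m)^2+\lambda m\big[1-(1-dm)\sqrt{1-m^2}\,\big]
 \quad\text{if }dm\le1.\label{eq:large}
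\end{align}
\end{lemma}
\begin{proof}
The first bound is \eqref{eq:tangent} with $s=0$, and the second follows from $y\le1+\lambda$. For the third we may assume $0<m<1$. Taking $s=m$ gives
\[
 \frac{\Lambda(R)}m\le m+\lambda-\frac{(1-dm)(\lambda+\xi)}{N(m)}
 +\int_m^1\Big(\frac{N(t)}{N(m)}-1\Big)w(t)\,dt .
\]
If $1-t^2=e^{-2v}$, then $N(t)\sqrt{1-t^2}=v/\sinh v$, which decreases from $1$. Hence $1/N(m)\ge\sqrt{1-m^2}$, and $N(t)/N(m)\le\sqrt{(1-m)/(1-t)}$ for $t\ge m$. In that range $w(t)\le1/t-1\le(1-t)/m$, so the integral is at most $(1-m)^2/(6m)$.
\end{proof}

Say that $(k_0,k_1)$ is \emph{admissible for $d$} if $\Lambda(R)\le m^2(k_0+k_1\lambda)$ for all $\rho$, all $m$, and all $(m,d)$-variables. Such a pair is also admissible for every smaller $d$.

\begin{table}[htbp]\centering
\caption{Admissible pairs. Here $d_*=d(0.206)=0.896512$.}\label{tab:pairs}
\begin{tabular}{@{}cccc@{}}\toprule
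Pair&Range of $d$&$k_0$&$k_1$\\\midrule
P1&$d\ge0$&$1$&$2.32d$\\
P2&$d\ge0$&$1$&$0.249+1.16d$\\
P3&$d\ge0$&$1.0183+0.03d$&$0.1992+1.08d$\\
P4&$[0.625,d_*]$&$1.036$&$0.549+0.5d$\\
P5&$[d_*,1]$&$0.687+0.39d$&$0.307+0.77d$\\
P6&$[1,1.08]$&$0.802+0.275d$&$0.402+0.675d$\\
P7&$[1.08,1.125]$&$1.105$&$0.051+d$\\\bottomrule
\end{tabular}
\end{table}

\begin{lemma}[Uniform scalar bounds]\label{lem:pairs}
The pairs in Table~\ref{tab:pairs} are admissible. Moreover, $\xi\le0.114$ and $\xi\le0.05(1+\lambda)$.
\end{lemma}

Appendix~\ref{app:pairs} contains the proof.

\section{The derivative bound near a subcube}\label{sec:local}
Order the coordinates so that $m_1\ge m_2\ge\dots\ge0$, adding a dummy coordinate if $n=1$. Write $d=d(\mu)$ and
\[
 \eta=1-\ell_1,\qquad \varepsilon=\tfrac14+\mu-\mu(m_1+m_2).
\]
We call $f$ \emph{local} if $\eta<1/4$ and $\mu\le0.56$, or if $\varepsilon\le0.044$.

In each case we bound the left side of \eqref{eq:goal} by $S_0+\lambda S_1$, and then prove $S_0\le u(\mu)$ and $S_1\le B(\mu)$. The lower bounds on $u$ come from concavity and the values
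\begin{equation}\label{eq:uvalues}
 u(0.206)>0.475,\quad u(0.294)>0.515,\quad u(0.375)>0.524,\quad u(0.56)>0.4742 .
\end{equation}

\subsection{A neighborhood of a dictator}
Put $\delta=\mu-1/2$ and $\tau=\sum_{i\ge2}\ell_i^2$. For the sections in the first coordinate, let $a=1-\E f_+$ and $b=\E f_-$. Then $a+b=\eta$ and $b-a=2\delta$, so $2|\delta|=t\eta$ for some $t\in[0,1]$.

If $\tau>0$, the sum $Z=\tau^{-1/2}\sum_{i\ge2}\ell_iX_i$ satisfies $\sqrt\tau=\E[(f_+-1)Z]+\E[f_-Z]$. By H\"older's inequality, this is at most $\sqrt{a/2}+\sqrt{b/2}$, and also at most $(3/2)^{1/4}(a^{3/4}+b^{3/4})$. Since $(1+t)^{3/4}+(1-t)^{3/4}\le2-3t^2/16$, we obtain, for every value of $\eta$,
\begin{equation}\label{eq:tail1}
 \tau\le\eta,\qquad \tau\le\sqrt3\,\eta^{3/2}(1-t^2/6).
\end{equation}

Now assume $\eta<1/4$ and $\delta\le0.06$. For $i\ge2$ we have $\ell_i\le a+b=\eta$, and so $m_i\le1/3$. By \eqref{eq:small} and $\xi\le0.05(1+\lambda)$, these coordinates satisfy $\Lambda(R_i)\le m_i^2(1.076+1.05d\lambda)$. We will use
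\[
 \mu\sum_{i\ge2}m_i^2=\frac\tau{4\mu},\qquad
 \frac d{4\mu}=\frac12-2\delta,\qquad
 B(\mu)=\frac12-\frac23\delta-2\delta^2+\frac83\delta^3 .
\]

\emph{The case $\delta\le0$.} Apply \eqref{eq:trivial} to the first coordinate. As $|\delta|\le\eta/2\le1/8$,
\[
 S_1=\frac{1-\eta}2+1.05\Big(\frac12+2|\delta|\Big)\tau
 \le\frac12-0.045\eta+0.455|\delta|\le\frac12+\frac38|\delta|\le B(\mu).
\]
Also $S_0=(1-\eta)/2+1.076\tau/(4\mu)$, and $u(\mu)\ge1/2+0.19|\delta|$ by \eqref{eq:uvalues}. Thus $S_0\le u(\mu)$ follows from
\[
 1.076\tau\le0.932\eta(1-t^2/6)\le\eta(1-0.06t-0.0475t^2)
 \le(\eta+0.38|\delta|)(1-2|\delta|).
\]

\emph{The case $0\le\delta\le0.06$.} Here $d\le1$ and $m_1\le\ell_1$, and we apply \eqref{eq:large} to the first coordinate. Since $2\mu-\ell_1\le2\eta$ and $4\mu\ge2$,
\[
 S_0\le\tfrac12\big[(1-\eta)^2+\tfrac23\eta^2+0.932\eta\big]
 \le\tfrac12-0.32\eta\le\tfrac12-0.43\delta\le u(\mu).
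\]
Next, $\mu m_1(1-dm_1)\sqrt{1-m_1^2}\ge\frac12\ell_1\sqrt{1+\ell_1}\,\eta^{3/2}\ge0.496\eta^{3/2}$. Together with \eqref{eq:tail1}, this gives
\[
 S_1\le\tfrac12-\tfrac12\eta+(0.414-3.6\delta)\eta^{3/2}.
\]
The right side decreases in $\eta\in[2\delta,1/4]$. Its value at $\eta=2\delta$ is at most $1/2-0.84\delta$, because $2^{3/2}(0.414-3.6\delta)\sqrt\delta<0.16$. Finally $B(\mu)\ge1/2-0.79\delta$, so $S_1\le B(\mu)$.

\subsection{A neighborhood of a subcube of codimension two}
Now put $\delta=\mu-1/4$ and $\tau=\sum_{i\ge3}\ell_i^2$. Let $f_0$ be the indicator of $\{x_1=x_2=1\}$, and let $D=X_1+X_2-1$. Then
\begin{equation}\label{eq:eps}
 \varepsilon=\E\big[|f-f_0|\,|D|\big]\ge\E|f-f_0|\ge|\delta| .
\end{equation}
If $\tau>0$, let $Z=\tau^{-1/2}\sum_{i\ge3}\ell_iX_i$, so that $\sqrt\tau=2\E[(f-f_0)Z]$. Wherever $f\ne f_0$, the sign of $f-f_0$ is determined by $D$, which is independent of $Z$. H\"older's inequality and $\E|D|^{-3}=41/54$ give
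\begin{equation}\label{eq:tail2}
 \tau\le4\big(\tfrac32\cdot\tfrac{41}{54}\big)^{1/2}\varepsilon^{3/2}\le4.27\varepsilon^{3/2}.
\end{equation}

Assume $\varepsilon\le0.044$. Then $0.206\le\mu\le0.294$ and $\tau\le0.896\varepsilon$. For $i\ge3$ we have $m_i\le\varepsilon/\mu<0.214$. By \eqref{eq:small} and $\xi\le0.114$, these coordinates satisfy $\Lambda(R_i)\le m_i^2(1.131+d\lambda)$. In the present variables,
\[
 \frac d{4\mu}=1-2\delta,\qquad d\le1+2\delta,\qquad
 B(\mu)=\frac12+\frac56\delta-4\delta^2+\frac83\delta^3 .
\]

For $i=1,2$, use \eqref{eq:large} if $dm_i\le1$, and \eqref{eq:trivial} otherwise. Since $\mu m_2\le1/4$, the second alternative occurs only for $i=1$ and $\delta>0$. In that case $m_1-m_1^2\le d-1\le2\delta$.

We have $2-m_1-m_2=(\delta+\varepsilon)/\mu\le0.3$. Therefore
\[
 S_0\le2\mu-1.65(\delta+\varepsilon)+0.588\delta_++\frac{1.014\varepsilon}{1+4\delta}.
\]
If $\delta\ge0$, this is at most $1/2+0.31\delta$, whereas $u(\mu)\ge1/2+0.34\delta$. If $\delta\le0$, it is at most $1/2+0.76\delta$, whereas $u(\mu)\ge1/2+0.57\delta$. Hence $S_0\le u(\mu)$. The inequality is strict when $\delta=0<\varepsilon$.

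For $S_1$, suppose first that $\delta\le0$. Then $S_1\le1/2+\delta-\varepsilon+4.27(1-2\delta)\varepsilon^{3/2}$. Subtracting this bound from $B(\mu)$ leaves a concave function of $\delta\in[-\varepsilon,0]$. It is nonnegative at both endpoints, since
\[
 4.27\sqrt\varepsilon<1,\qquad
 4.27(1+2\varepsilon)\sqrt\varepsilon+4\varepsilon+\tfrac83\varepsilon^2<1.156<\tfrac76 .
\]

Suppose next that $\delta\ge0$. Then $0.7\le(1/4-\varepsilon)/\mu\le m_2\le1/(4\mu)$, and $m(1-dm)\sqrt{1-m^2}$ decreases on this range. Thus
\[
 \mu m_2(1-dm_2)\sqrt{1-m_2^2}\ge\frac\delta2\sqrt{1-(1+4\delta)^{-2}}\ge4\delta^2 .
\]
It remains to check $4.27(1-2\delta)\varepsilon^{3/2}\le\varepsilon-\delta/6$. This is linear in $\delta\in[0,\varepsilon]$. It holds at $\delta=0$, and it holds at $\delta=\varepsilon$ because $4.27(1-2\varepsilon)\sqrt\varepsilon<0.82<5/6$.

This proves Proposition~\ref{prop:derivative} for local $f$.

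\section{The derivative bound away from subcubes}\label{sec:far}
If $(k_0,k_1)$ is admissible for $d(\mu)$, the left side of \eqref{eq:goal} is at most $(k_0+k_1\lambda)\mu V$. We therefore need a bound on $\mu V$, and the correlation plays no further role.

\subsection{Two minorants with double contacts}
\begin{lemma}[Distance to a lattice]\label{lem:contact}
Let $W$ be a real random variable, let $P>0$, and put $\chi_j=\E\cos(2\pi jW/P)$. Define $A_1,A_2$ by $A_1-A_2=2/27$ and $A_1+2A_2=2/(3\sqrt3\,\pi)$. Then
\begin{align}
 \E\dist(W,P\Z)^2&\ge\Big(\frac P{2\pi}\arccos\chi_1\Big)^2,\label{eq:deg1}\\
 \E\dist(W,P\Z)^2&\ge P^2\Big(\frac2{27}-A_1\chi_1+A_2\chi_2\Big).\label{eq:deg2}
\end{align}
\end{lemma}
\begin{proof}
By scaling, take $P=1$. We have $2\pi\dist(s,\Z)=\arccos(\cos2\pi s)$, and $\arccos^2$ is convex. Each of its tangent lines gives a trigonometric minorant of $\dist(s,\Z)^2$ with two double contacts per period. Optimizing over the tangent gives \eqref{eq:deg1}.

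For \eqref{eq:deg2}, consider the residual $s^2-2/27+A_1\cos2\pi s-A_2\cos4\pi s$ on $[-1/2,1/2]$. It has double zeros at $0$ and $\pm1/3$. Its second derivative is a trigonometric polynomial of degree two, with at most four zeros per period. By Rolle's theorem the residual has no further zero, counting multiplicity, and so it does not change sign. Its mean is $1/12-2/27>0$.
\end{proof}

\subsection{A quantitative first-level bound at every mean}
\begin{table}[htbp]\centering
\caption{First-level bounds and the admissible pairs used with them. Each pair is evaluated at $d(\mu)$ unless a larger value is indicated.}\label{tab:rows}
\begin{tabular}{@{}cccl@{}}\toprule
Row&Range of $\mu$&$Q(\mu)$&Pair\\\midrule
1&$(0,0.04]$&$u(\mu)$&P1\\
2&$[0.04,0.072]$&$u(\mu)$&P2\\
3&$[0.072,0.1157]$&$\mu(2.5+0.0764/\mu)^2/3.16$&P3\\
4&$[0.1157,0.125]$&$\mu(2+0.125/\mu)^2/3$&P3\\
5&$[0.125,0.17]$&$\mu(1.8+0.119/\mu)^2/2.5$&P4\\
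6&$[0.17,0.206]$&$\mu(1.5+0.1457/\mu)^2/2.2$&P4\\
7&$[0.206,0.25]$&$1/2-0.009/\mu$&P5\\
8&$[0.25,0.3]$&$1/2-0.009/\mu$&P6\\
9&$[0.3,0.31]$&$7/15$&P7\\
10&$[0.31,0.45]$&$13/28$&P7\\
11&$[0.45,0.56]$&$0.195/\mu$&P6 at $1.08$\\
12&$[0.56,1)$&$(1-\mu)/(2\mu)$&P6 at $1$\\\bottomrule
\end{tabular}
\end{table}

\begin{lemma}[Profile comparison]\label{lem:compare}
In every row of Table~\ref{tab:rows}, $k_0Q\le u$ and $k_1Q\le B$. Both inequalities are strict at $\mu=1/4$.
\end{lemma}

\begin{lemma}[First-level weight]\label{lem:level}
Let $f$ be increasing and nonconstant. Then $\mu V\le Q(\mu)$ in rows 1--6 and 12. The same holds in rows 7--11 if $f$ is not local.
\end{lemma}

These lemmas are proved in Appendices~\ref{app:compare} and~\ref{app:level}. For a function that is not local, they give
\[
 \mu\sum_i\Lambda(R_i)\le(k_0+k_1\lambda)Q(\mu)\le u(\mu)+\lambda B(\mu),
\]
with strict inequality at $\mu=1/4$. This completes the proof of Proposition~\ref{prop:derivative}.

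\section{Completion, equality, and consequences}\label{sec:end}
\begin{proof}[Proof of Theorem~\ref{thm:cell}]
Constant functions satisfy \eqref{eq:cell}, since $U_\rho(0)=U_\rho(1)=0$. This covers $n=0$, and we proceed by induction. By sorting and continuity in $\rho$, it suffices to treat increasing nonconstant $f$ and $\rho<1$.

The gap $\Gamma(\rho)=\Ent(T_\rho f)-U_\rho(\mu)$ vanishes at zero. Suppose $\Gamma(\rho_0)>0$. Apply the mean value theorem between $\rho_0$ and the last zero of $\Gamma$ before it. This gives $\rho\in(0,1)$ with $\Gamma(\rho)>0$ and $\Gamma'(\rho)>0$. The sections of $f$ satisfy \eqref{eq:cell} by induction. Lemma~\ref{lem:restrict}, Proposition~\ref{prop:derivative}, and \eqref{eq:Uprime} then give $\Gamma'(\rho)\le0$, a contradiction.

Now suppose equality holds with $\mu=1/4$ and $0<\rho<1$. No sorting step can increase the entropy, so each step fixes $f$ or reflects a coordinate. We may therefore assume that $f$ is increasing. Since $\Gamma\le0$ everywhere, $\Gamma'(\rho)=0$. Lemma~\ref{lem:restrict} still applies, so \eqref{eq:goal} is an equality and $f$ is a subcube.
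\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We have $0\le\Delta\le(\log2-\frac12)\rho^2$ and $d\le9/8$. Hence $\mu U_\rho''(\mu)=-\rho^2+2\Delta d<0$ for $\rho>0$. By \eqref{eq:cells}, Theorem~\ref{thm:cell}, and concavity, a quantizer with at most $K$ values satisfies
\begin{equation}\label{eq:K}
 I(F(X);Y)\le KU_\rho(1/K)
 =\rho^2\log K-\frac23\Big(1-\frac1K\Big)\Big(5-\frac4K\Big)\Delta(\rho).
\end{equation}
For $K=4$ the right side is $2\psi(\rho)$. If $0<\rho<1$, equality forces every cell to have mean $1/4$ by strict concavity, and then to be a subcube by Theorem~\ref{thm:cell}. Conversely, each such cell contributes $\psi(\rho)/2$.
\end{proof}

For $K=2$, inequality \eqref{eq:K} recovers the Courtade--Kumar inequality. For every $K\ge2$ and $0<\rho<1$, it is strictly stronger than the data-processing bound $\rho^2\log K$.

We finish with the other end of Conjecture~\ref{conj}.

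\begin{proposition}[Seven bits]\label{prop:seven}
There is a $7$-bit quantizer on $\{-1,1\}^{14}$ with $I(F(X);Y)>7\psi(\rho)$ for all $0<\rho\le1/6$.
\end{proposition}
\begin{proof}
The Nordstrom--Robinson code \cite{NR} has length $15$, size $256$, and minimum distance $5$. Call a point \emph{remote} if its distance from this code is at least two. Every point at distance two or three from a codeword is remote.

The codewords within distance three of a remote point differ from it on disjoint sets of coordinates, and at most one of these sets has size two. So there are at most five such codewords. There are exactly five, because $256(105+455)=5(2^{15}-16\cdot256)$. This is the near-perfection property of \cite{GS}.

Let $C\subset\{-1,1\}^{14}$ consist of the points $c$ for which $(c,1)$ is a codeword. The same count on the half-cube $x_{15}=1$ gives
\[
 455|C|+105(256-|C|)=5\big(2^{14}-15|C|-(256-|C|)\big),
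\]
and hence $|C|=128$. We define $F:\{-1,1\}^{14}\to C$ on three classes of points.

\begin{enumerate}
\item The $106\cdot128$ points within distance two of $C$ go to their nearest word.
\item For $128$ further points $x$, the word $(x,-1)$ is a codeword. If $x'$ is a neighbor of such a point, then $(x',1)$ is remote. We can therefore send $x$ to a word of $C$ within distance four.
\item For each of the other $21\cdot128$ points, $(x,1)$ is remote. Thus $x$ differs from four words of $C$ on disjoint triples, which cover $12$ of the $14$ coordinates. Some coordinate, say the first, is covered for at least $18\cdot128$ of these points. Send $x$ to one of its four words, choosing one that differs in the first coordinate whenever possible.
\end{enumerate}

The mean distance from $X$ to $F(X)$ is at most $(196+4+63)/128$. Their first coordinates differ with probability at least $(14+18)/128$. So $a_i=\E[X_iF(X)_i]$ satisfies $\sum_ia_i\ge633/64$ and $a_1\le1/2$, which gives
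\[
 \sum_ia_i^2\ge\frac14+\frac1{13}\Big(\frac{601}{64}\Big)^2>7.033 .
\]
The coordinates of $Y$ are independent, so
\[
 I(F(X);Y)\ge\sum_iI(F(X);Y_i)\ge\sum_i\psi(\rho a_i)>7.033\,\frac{\rho^2}2 .
\]
Finally, $7\psi(\rho)=7(1+\Theta(\rho^2))\rho^2/2$ and $\Theta(1/36)<0.0047$.
\end{proof}

\appendix
\numberwithin{equation}{section}
\numberwithin{table}{section}
\section*{Appendices}

\section{Proof of Lemma~\ref{lem:pairs}}\label{app:pairs}
\paragraph{Linear bounds on $\xi$.}
Write $x=\rho^2$. Then
\begin{equation}\label{eq:series}
 rz(r)=\sum_{k\ge1}c_k(1+x+\dots+x^{k-1})r^{2k},\qquad
 ry(r)=\sum_{k\ge1}kc_kx^{k-1}r^{2k}.
\end{equation}
Taking $r=1$ gives
\[
 \lambda=\sum_{j\ge1}\frac{x^j}{2j+1},\qquad
 \xi=\sum_{j\ge1}\frac{e_jx^j}{2j+1},\qquad
 e_j=(2j+1)\sum_{k>j}c_k-1 .
\]
Expanding $w$ in powers of $x$ shows that $e_j$ is the mean of $N-1$ under the weight $(1-t^2)^j$. Hence $e_j$ decreases. Its first six values, rounded, are
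\[
 0.15888,\quad0.09814,\quad0.07073,\quad0.05522,\quad0.04527,\quad0.03835 .
\]
For $\beta\ge0$ we have $\xi-\beta\lambda\le\sum_j(e_j-\beta)_+/(2j+1)$. At $\beta=0$ this sum equals $\int_0^1(N(t)-1)(1/t-1)\,dt=1/2-\kappa$. Thus $\xi\le\alpha+\beta\lambda$ for each column of
\begin{equation}\label{eq:splits}
\begin{array}{c|ccccccc}
 \beta&0&0.04&0.05&0.075&0.08&0.11&0.16\\\hline
 \alpha&0.114&0.058&0.05&0.033&0.03&0.017&0
\end{array}
\end{equation}

\paragraph{The pairs P1--P3.}
By \eqref{eq:series}, both $rz(r)$ and $r(z(r)-y(r))$ are convex. Jensen's inequality for the second function, together with \eqref{eq:budget}, gives
\begin{equation}\label{eq:jensen}
 \frac{\Lambda(R)}{m^2}\le1+d(\lambda+\xi)+H,\qquad
 H=\Theta(m^2)-\frac{z(m)-y(m)}m .
\end{equation}
Jensen's inequality for the first function gives the last step in
\begin{align*}
 H&=\sum_{k\ge2}c_k(kx^{k-1}-x-\dots-x^{k-1})m^{2k-2}\\
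 &\le\sum_{k\ge2}c_k(x+\dots+x^{k-1})m^{2k-2}\le d(\lambda+\xi).
\end{align*}
With $\xi\le0.16\lambda$, this proves P1.

Next let $t=t(m)$. Since $w$ decreases and $t(1+w(t))=m$, equation \eqref{eq:yz} gives $z(m)-y(m)\ge m\Theta(t^2)$. In particular $H\le0$ if $m=1$. For $m<1$ we have $t^2/(1-t^2)=(1-x)m^2/(1-m^2)$, and so
\[
 H\le\Theta(m^2)-\Theta(t^2)\le\log\frac1{1-x}\cdot\max_{0<v<1}v(1-v)\Theta'(v).
\]
The function being maximized equals $\frac12(1-v)(N(\sqrt v)-\Psi(\sqrt v)/\sqrt v)$. It is concave, because its Taylor coefficients after the linear one are negative. Its rounded values at $0.70$, $0.72$, $0.75$ are $0.08214$, $0.08228$, $0.08193$. Its maximum is therefore below $0.083$.

Comparing coefficients gives $-\log(1-x)\le\min\{3\lambda,\ 0.22+2.4\lambda\}$. Substitute these two bounds in \eqref{eq:jensen}, with $\beta=0.16$ and $\beta=0.08$ respectively. This proves P2 and P3.

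\paragraph{The pairs P4--P7.}
Both $(\min\{N(t),N(s)\}-1)/(N(t)-1)$ and $w(t)/(1-t^2)$ are nonincreasing in $t$. Chebyshev's integral inequality for the weight $(N(t)-1)(1-t^2)$ gives $M(s)\ge\theta(s)\xi$, where
\begin{align*}
 \theta(s)&=\frac{\int_0^1(\min\{N(t),N(s)\}-1)(1-t^2)\,dt}{\int_0^1(N(t)-1)(1-t^2)\,dt}\\
 &=\frac{\frac23((1-s^3)N(s)-1)-J(s)+2(\artanh s-s)}{4\log2-8/3}.
\end{align*}
For evaluation, note that $\Psi(s)=2\artanh s-sN(s)$. Now \eqref{eq:tangent} yields
\begin{equation}\label{eq:gab}
 \Lambda(R)/m^2\le1+g+(d+a)\lambda+b\xi,
\end{equation}
where
\[
 g=\frac{\Psi(m)+J(s)}{mN(s)}-1,\qquad
 a=\Big(\frac1m-d\Big)\Big(1-\frac1{N(s)}\Big),\qquad
 b=\frac{d-\theta(s)/m}{N(s)} .
\]

For fixed $s$ and $\rho$, the right side of \eqref{eq:gab} multiplied by $m$ is convex in $m$ and affine in $d$. To compare it with $m(k_0+k_1\lambda)$ on a rectangle in $(m,d)$, it suffices to check the corners. Corners with $m=0$ are trivial. At any other corner, it suffices that one column of \eqref{eq:splits} satisfies
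\begin{equation}\label{eq:corner}
 g+b_+\alpha\le k_0-1,\qquad a+b_+\beta\le k_1-d .
\end{equation}
We use partition I of Table~\ref{tab:cells} for P4 and P5, and partition II for P6.

\begin{table}[htbp]\centering\small
\caption{Contact points. The values of $N$ are rounded, those of $\theta$ are lower bounds, and those of $g$ are upper bounds at the two endpoints.}\label{tab:cells}
\begin{tabular}{@{}ccccccc@{}}\toprule
Partition&Range of $m$&$s$&$N(s)$&$\theta(s)$&$g$, left&$g$, right\\\midrule
I&$[0,.34]$&0&1&0&--&.0203\\
&$[.34,.52]$&.27&1.03832&.176&.0024&.0250\\
&$[.52,.64]$&.4&1.08971&.341&.0075&.0288\\
&$[.64,.73]$&.5&1.15073&.482&.0118&.0319\\
&$[.73,.80]$&.6&1.23969&.625&.0123&.0300\\
&$[.80,.88]$&.7&1.37417&.760&.0092&.0327\\
&$[.88,.95]$&.8&1.59633&.877&.0083&.0354\\
&$[.95,1]$&.92&2.21338&.975&.0024&.0305\\\midrule
II&$[0,.44]$&0&1&0&--&.0351\\
&$[.44,.64]$&.27&1.03832&.176&.0122&.0534\\
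&$[.64,.73]$&.4&1.08971&.341&.0288&.0550\\
&$[.73,.80]$&.5&1.15073&.482&.0319&.0562\\
&$[.80,.88]$&.7&1.37417&.760&.0092&.0327\\
&$[.88,1]$&.92&2.21338&.975&.0033&.0305\\\bottomrule
\end{tabular}
\end{table}

The next table gives the choice of $\beta$ at left and right endpoints. It also gives upper bounds for the two expressions in \eqref{eq:corner} over all endpoints of the partition.
\begin{center}\small
\begin{tabular}{@{}cccccccc@{}}\toprule
Partition&$d$&$\beta$, left&$\beta$, right&$g+b_+\alpha$&$k_0-1$&$a+b_+\beta$&$k_1-d$\\\midrule
I&.625&.05&.11&.0354&.036&.2345&.2365\\
I&$d_*$&.05&.11&.0356&$\ge.036$&.0987&$\ge.1007$\\
I&1&0&.05&.0703&.077&.0760&.077\\
II&1&.04&.075&.0765&.077&.0750&.077\\
II&1.08&0&.04&.0984&.099&.0489&.051\\\bottomrule
\end{tabular}
\end{center}
This proves P4--P6. Raising $d$ above $1.08$ increases the right side of \eqref{eq:gab} by at most $(d-1.08)(\lambda+0.114)$, which proves P7.\qed

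\section{Proof of Lemma~\ref{lem:compare}}\label{app:compare}
\paragraph{Rows 1 and 2.}
Here $k_0Q=u$. Put $\bar V(\mu)=u(\mu)/\mu$. On $(0,0.072]$ we have $-2/\mu\le\bar V'<0$ and
\begin{equation}\label{eq:smallmean}
 \bar V\ge4.13,\qquad d\bar V\le6\mu\big(2\log(1/\mu)-1.1\big).
\end{equation}
The last expression is increasing in $\mu$. In row 1 it gives $2.32d\bar V<2.98<B/\mu$.

In row 2, the derivative of $k_1\bar V-B/\mu$ is at least
\[
 1.16\cdot4.848\cdot4.13-12.45-13.92+5.6>0 .
\]
At $\mu=0.072$ we have $k_1\bar V<2.904$ and $B/\mu>2.915$.

\paragraph{Rows 3--8.}
We show that $u-k_0Q$ and $B-k_1Q$ are concave on each row. Let $k$ be either $k_0$ or $k_1$, and let $b\ge0$ be its slope in $d$. Both $k$ and $Q$ are nondecreasing in $\mu$, so $(kQ)''\ge-16bQ+kQ''$. Recall that $B''=16\mu-12$ and $u''=-2/\mu+\kappa(12-16\mu)$.

In rows 3--6, $Q$ is convex and $Q\le1/2$. There $B''\le-8.7$ and $u''\le-6$, while $b\le1.08$ for $k_1$ and $b\le0.03$ for $k_0$. Concavity follows.

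In rows 7 and 8, $Q''=-0.018/\mu^3$. The second derivative of $B-k_1Q$ is at most $-8+5.72+2.22$ and $-7.2+5.08+1.31$, respectively. Since $-2/\mu+0.02/\mu^3$ increases on these rows, the second derivative of $u-k_0Q$ is at most $-6.72+3.37+2.9$ and $-5.92+3.1+2.07$, respectively. All four numbers are negative.

It remains to evaluate the endpoints. The following entries are lower bounds in units of $10^{-3}$, with the left endpoint first.
\[
\begin{array}{c|cccccc}
\text{Row}&3&4&5&6&7&8\\\hline
(u-k_0Q)/\mu&2,\ 6&3,\ 33&6,\ 30&4,\ 11&9,\ 1&1,\ 1\\
(B-k_1Q)/\mu&420,\ 41&39,\ 2&15,\ 31&7,\ 1&1,\ 1&1,\ 1
\end{array}
\]

\paragraph{Rows 9 and 10.}
The bound $k_0Q\le u$ follows from concavity and $u(0.3)>0.5168$, $u(0.31)>0.519$, $u(0.45)>0.5146$.

The difference $B-(d+0.051)Q$ is a cubic. In row 9 it decreases, and its value at $0.31$ exceeds $0.003$. In row 10 its second derivative exceeds $0.38$. At $0.4$ its value exceeds $0.0003$, and its derivative has modulus below $0.001$. Its minimum is therefore at least $0.0003-0.001^2/0.76>0$.

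\paragraph{Rows 11 and 12.}
In row 11, $\mu u$ and $\mu B$ are log-concave and exceed $0.23>1.131\cdot0.195$ at both endpoints.

In row 12, $k_0=k_1=1.077$. The function $B/Q=\frac43\mu^2(5-4\mu)$ is log-concave and exceeds $1.15$ at both endpoints. Finally, $\log(1/\mu)\ge(1-\mu)+(1-\mu)^2/2$ gives
\[
 \frac uQ=4\mu^2\Big(\frac{\log(1/\mu)}{1-\mu}-\frac\kappa3(5-4\mu)\Big)
 \ge4\cdot0.56^2\cdot0.864>1.08 .
\]
This proves the lemma.\qed

\section{Proof of Lemma~\ref{lem:level}}\label{app:level}
\subsection{Rows 3--6}
In these rows $Q=\mu(P/2+c/\mu)^2/V_0$, where $P/2+c/\mu\ge V_0$ throughout the row. We may thus assume $V\ge V_0$. Put $b_i=m_i\sqrt{V_0/V}\in[0,1]$ and $S=\sum_ib_iX_i$. Then $\sum_ib_i^2=V_0$, and
\[
 \mu\sqrt{V_0V}=\E[fS]\le\mu P/2+\E(S-P/2)_+ .
\]
It suffices to prove $\E(S-P/2)_+\le c$. In row 4 this is Proposition~\ref{prop:FH}.

For the other rows, $\dist(s,P\Z)^2\le s^2-2P(|s|-P/2)_+$ gives
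\begin{equation}\label{eq:stoploss}
 \E(S-P/2)_+\le\frac{V_0-\E\dist(S,P\Z)^2}{4P}.
\end{equation}
Write $\omega=2\pi/P$ and $\chi_j=\prod_i\cos(j\omega b_i)$.

In rows 5 and 6, $(V_0,P)$ equals $(2.5,3.6)$ and $(2.2,3)$. Fewer than four of the $b_i$ exceed $P/4$. If $\chi_1>0$, their number is zero or two, and \eqref{eq:cos} gives
\[
 \chi_1\le\max\big\{e^{-\omega^2V_0/2},\ e^{-\omega^2(V_0-2)/2}\cos^2\omega\big\}.
\]
The right side is below $0.0223$ and $0.1613$, respectively. By \eqref{eq:deg1}, the mean squared distance exceeds $0.787$ and $0.452$. Then \eqref{eq:stoploss} gives the required values $c=0.119$ and $c=0.1457$.

In row 3, $(V_0,P)=(3.16,5)$. We claim that
\begin{equation}\label{eq:claim}
 25(A_1\chi_1-A_2\chi_2)\le0.219 .
\end{equation}
With \eqref{eq:deg2} and \eqref{eq:stoploss}, this gives $c=0.0764$.

We have $25A_1e^{-\omega^2V_0/2}<0.1861$ and $25A_2<0.404$, so \eqref{eq:claim} holds if $\chi_2\ge-0.08$. Otherwise the number $r$ of coefficients above $5/8$ is odd, and \eqref{eq:cos} gives
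\[
 D:=\sum_i\dist(2\omega b_i,\pi\Z)^2=4\omega^2V_0-4\pi\omega\sum_{i\le r}b_i+\pi^2r<5.052 .
\]
If $r=1$, then $D>14$. If $r\ge5$, then $D\ge(\pi\sqrt5-2\omega\sqrt{V_0})^2>6.5$ by Cauchy--Schwarz. Hence $r=3$, $b_1+b_2+b_3>2.819$, and $D>2.194$.

The function $\log\cos\theta+\theta^2/2$ is concave and decreasing on $[0,\pi/2)$. Jensen's inequality on the first three coordinates gives $\chi_1\le0.446e^{-\omega^2V_0/2}$. Also $|\chi_2|\le e^{-D/2}<0.334$. The left side of \eqref{eq:claim} is therefore below $0.0831+0.135<0.219$.

\subsection{Rows 1 and 2}
We prove $V\le\bar V(\mu)$ for $\mu\le0.144$ by induction on the dimension. For $\mu\ge0.072$ it follows from rows 3--5 and Lemma~\ref{lem:compare}.

Let $\mu\le0.072$, and put $m=m_1$ and $v=m^2$. If $m=1$, then $V\le1+\bar V(2\mu)=\bar V(\mu)-\kappa(1-d)\le\bar V(\mu)$.

Otherwise put $V_\pm=\bar V(\mu(1\pm m))$. The vector $(m_2,\dots,m_n)$ is the average of the corresponding vectors of the two sections, with weights $(1\pm m)/2$. The triangle inequality and \eqref{eq:second} give
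\begin{align*}
 V&\le m^2+\Big(\frac{1+m}2\sqrt{V_+}+\frac{1-m}2\sqrt{V_-}\Big)^2\\
 &=\bar V(\mu)+v\big(\kappa d-\Theta(v)\big)-\frac{1-v}4\big(\sqrt{V_-}-\sqrt{V_+}\big)^2 .
\end{align*}

The function $B(\mu)/\mu$ is convex, with slope at least $-6$. Hence, writing $\bar V=\bar V(\mu)$,
\[
 V_--V_+\ge(4-12\kappa\mu)m\ge3.66m,\qquad
 (\sqrt{V_-}+\sqrt{V_+})^2\le4\big(\bar V-\log(1-v)\big).
\]
It is therefore enough to show that
\[
 \kappa d\le\Theta(v)+\frac{0.83(1-v)}{\bar V-\log(1-v)} .
\]
Use $\bar V\ge4.13$ and $-(1-v)\log(1-v)\le v$. After multiplication by $\bar V$, the right side is at least
\[
 4.13\Big(\frac v6+\frac{v^2}{15}\Big)+0.83(1-1.243v)>0.72 .
\]
By \eqref{eq:smallmean}, $\kappa d\bar V<0.7$. This closes the induction.

\subsection{Rows 7--12}
Put $g(x)=f(x)-f(-x)$, $L=\sum_i\ell_iX_i$, $\sigma=\sum_i\ell_i^2$, and $G=2\mu-\sigma$. Then $\mu V=\sigma/(4\mu)=1/2-G/(4\mu)$. The function $g$ takes values in $\{-1,0,1\}$, has linear part $L$, and satisfies $\E g^2\le2\mu$. Hence
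\begin{equation}\label{eq:G}
 G\ge\E(g-L)^2\ge\E\dist(L,\Z)^2 .
\end{equation}
In particular $\sigma\le2\mu$, which is the bound of \cite{FWY}. Applied to $1-f$, it gives row 12.

In rows 7--11, $f$ is not local, so $\ell_1\le3/4$ and $\varepsilon>0.044$.

\paragraph{The bound $\sigma\le0.78$.}
Suppose $\ell_1\le1/2$. Then $\E\cos\pi(L-1)=-\prod_i\cos\pi\ell_i\le0$. Since $\sigma=\E[gL]\le\E|L|$, inequality \eqref{eq:deg1} gives
\[
 1-\sigma\ge\E(|L|-1)^2\ge\E\dist(L-1,2\Z)^2\ge1/4 .
\]
If $1/2\le\ell_1\le2/3$, then \eqref{eq:tail1} gives $\sigma\le\ell_1^2+1-\ell_1\le7/9$. If $2/3\le\ell_1\le3/4$, it gives $\sigma\le\ell_1^2+\sqrt3(1-\ell_1)^{3/2}$. This convex function is below $0.78$ at both endpoints. Thus $\sigma\le0.78$, which proves row 11 and the part $\mu\ge0.42$ of row 10.

\paragraph{The range $0.206\le\mu\le0.42$.}
We must show $G\ge0.036$ in rows 7 and 8, $G\ge2\mu/15$ in row 9, and $G\ge\mu/7$ in row 10. We may assume $G<0.06$. By \eqref{eq:G} and \eqref{eq:deg1},
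\[
 \prod_i\cos2\pi\ell_i\ge\cos(2\pi\sqrt G)>0 .
\]
So the number $r$ of indices with $\ell_i>1/4$ is even. Define
\[
 D=\sum_i\dist(\ell_i,\tfrac12\Z)^2=\sigma-\sum_{i\le r}\ell_i+\frac r4,\qquad
 \Phi(G)=G-\frac{\log\cos(2\pi\sqrt G)}{2\pi^2}.
\]
By \eqref{eq:cos}, $D+G\le\Phi(G)$. The function $\Phi(G)-G$ has positive Taylor coefficients, so it is increasing and convex. Direct evaluation gives
\begin{equation}\label{eq:Phi}
 \Phi(0.036)<0.087,\quad\Phi(0.04)<0.1,\quad\Phi(0.045)<0.12,\quad\Phi(0.06)<0.235 .
\end{equation}
In particular $D<0.175$.

Write $S_r=X_1+\dots+X_r$, so that $\sum_{i\le r}\ell_i=2\E[fS_r]\le\E|S_r|$. We go through the possible values of $r$.
\begin{itemize}
\item If $r=0$, then $D=2\mu-G>0.35$, which is impossible.
\item If $r\ge6$, then $\E|S_r|\le r/4+3/8$. Indeed, equality holds at $r=6$, and $\E|S_{r+2}|-\E|S_r|=\mathbb P(S_r=0)\le1/2$. Together with Cauchy--Schwarz, this gives $D\ge\max\{\sigma-3/8,(\sqrt{3/2}-\sqrt\sigma)^2\}\ge0.2$, which is also impossible.
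\item If $r=2$, then $D+G=2\varepsilon$. Recall that $\varepsilon\ge\mu-1/4$ by \eqref{eq:eps}.
\item If $r=4$, then $2\E[fS_4]\le3/2$ and $2\E[fS_4]\le4\mu+2\E(S_4-2)_+=4\mu+1/4$. Hence $D+G\ge\max\{2\mu-1/2,\ 3/4-2\mu\}\ge1/8$.
\end{itemize}

In both remaining cases, $\Phi(G)\ge\max\{0.088,\ 2\mu-1/2\}$. By \eqref{eq:Phi}, this gives $G\ge0.036$. Convexity and \eqref{eq:Phi} also give $\Phi(2\mu/15)\le2\mu-1/2$ on $[0.3,0.31]$, and $\Phi(\mu/7)\le2\mu-1/2$ on $[0.31,0.42]$. The other two bounds on $G$ follow.\qed

\begin{thebibliography}{99}\small
\bibitem{AG} R. Ahlswede and P. G\'acs, Spreading of sets in product spaces and hypercontraction of the Markov operator, \emph{Ann. Probab.} 4 (1976).
\bibitem{BIM} D. Beltran, P. Ivanisvili, and J. Madrid, On sharp isoperimetric inequalities on the hypercube, arXiv:2303.06738.
\bibitem{CT} V. Chandar and A. Tchamkerten, Most informative quantization functions, \emph{Information Theory and Applications Workshop}, 2014.
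\bibitem{Chen} Z. Chen, A. Gohari, A. Javanmard, H. Lin, V. Mirrokni, C. Nair, and D. P. Woodruff, A proof of the most informative Boolean function conjecture, arXiv:2609.24931.
\bibitem{CGN} Z. Chen, A. Gohari, and C. Nair, A differential equation approach to the most-informative Boolean function conjecture, preprint, 2025.
\bibitem{CK} T. A. Courtade and G. R. Kumar, Which Boolean functions maximize mutual information on noisy inputs?, \emph{IEEE Trans. Inform. Theory} 60 (2014).
\bibitem{FH} Y. Fang and H. Huang, Average pairwise Hamming distance of a subset in a hypercube, arXiv:2610.40486.
\bibitem{FWY} F.-W. Fu, V. K. Wei, and R. W. Yeung, On the minimum average distance of binary codes: linear programming approach, \emph{Discrete Appl. Math.} 111 (2001).
\bibitem{GS} J.-M. Goethals and S. L. Snover, Nearly perfect binary codes, \emph{Discrete Math.} 3 (1972).
\bibitem{HO} W. Huleihel and O. Ordentlich, How to quantize $n$ outputs of a binary symmetric channel to $n-1$ bits?, \emph{IEEE Int. Symp. Inform. Theory}, 2017.
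\bibitem{KP} J. Kahn and J. Park, An isoperimetric inequality for the Hamming cube and some consequences, \emph{Proc. Amer. Math. Soc.} 148 (2020).
\bibitem{KS} D. Kramer and M. Saglam, On the most informative Boolean function under noise, arXiv:2611.05430.
\bibitem{KT} V. K. Ky and T. Tran, Dictators are most informative, arXiv:2609.24184.
\bibitem{MB} H. Mahdavifar and A. Beirami, The most informative bit and beyond: a proof of the Courtade--Kumar conjecture and multibit extensions, arXiv:2609.26444.
\bibitem{NR} A. W. Nordstrom and J. P. Robinson, An optimum nonlinear code, \emph{Inform. Control} 11 (1967).
\bibitem{OpenAI} OpenAI, Sharp binary-information contraction on the discrete cube, preprint, September 2026, github.com/openai/math.
\bibitem{YuW} L. Yu, On average distance, level-1 Fourier weight, and Chang's lemma, arXiv:2504.02593.
\bibitem{Yu} L. Yu, Noise stability on the hypercube: order $7/8$, arXiv:2611.00868.
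\end{thebibliography}
\end{document}
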